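\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbX}{\mathbb X}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{K\"ahler Differential Algebras for Fat Points on a Conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hilbert function of every module of K\"ahler differential
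forms of a fat point scheme supported on a non-singular conic, for
arbitrary multiplicities and in all degrees. The partial derivatives of
the vanishing ideal span as large a space as the base conic and a dimension
count permit, except for two infinite families with four points, which are
governed by a parity condition. As an application we obtain the graded Betti
numbers of all ideals generated by powers of linear forms dual to points
on such a conic. For eight points on a cubic we show that the Hilbert
functions of all fat point schemes on the support no longer determine
the answer.
\end{abstract}

\maketitle

\section{Introduction}

The study of 0-dimensional schemes through their K\"ahler differentials
goes back to de Dominicis and Kreuzer~\cite{DK}. In~\cite{KLL2}, Kreuzer,
Linh and Long passed to the whole K\"ahler differential algebra
$\bigoplus_m\Omega^m_{R_\bbW/K}$. They asked for its Hilbert function when
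$\bbW=m_1P_1+\cdots+m_sP_s$ is a fat point scheme in~$\bbP^2$
(see \cite[Question~9.1]{KLL2}). The module $\Omega^1_{R_\bbW/K}$ is
controlled by Hilbert functions of fat point schemes, so the new difficulty
lies in $\Omega^3_{R_\bbW/K}$. Equivalently, one has to understand the ideal
$\partial I_\bbW$ generated by the partial derivatives of the elements
of~$I_\bbW$.

When $s\ge4$, the points lie on a non-singular conic and all multiplicities
are equal, \cite[Theorem~9.6]{KLL2} identifies this ideal with
$\langle X_0,X_1,X_2\rangle I_\bbY$, where $\bbY=\sum(m_i-1)P_i$.
For every fat point scheme, $\partial I_\bbW$ and $I_\bbY$ agree in large
degrees by~\cite{KLL3}. For unequal multiplicities on a conic, the Hilbert
function of $\bbW$ was found by Catalisano~\cite{Ca}, but we know of no
earlier determination of that of $\partial I_\bbW$. It can behave
unexpectedly even for four points.

\begin{exam}[See Example~\ref{ex:four}]\label{ex:intro}
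Let $P_1,P_2,P_3$ be the coordinate points, let $P_4=(1:1:1)$, and let
$\bbW=3P_1+3P_2+3P_3+P_4$. The space $(I_\bbW)_5$ has dimension two and is
spanned by the forms
$F_i=X_0X_1X_2\cdot X_i(X_{i+1}-X_{i+2})$, with indices modulo~3.
Thus there are six partial derivatives available to span the
six-dimensional space $(I_\bbY)_4$. They fail to do so, because
$\sum_i\partial F_i/\partial X_i=0$.
\end{exam}

In this paper we answer the question of Kreuzer, Linh and Long for all fat
point schemes on a non-singular conic, and we find every exception of this
kind. Section~2 contains the statement (Theorem~\ref{thm:main}). In each
degree but its first, the ideal $\partial I_\bbW$ consists exactly of the
elements of $I_\bbY$ which are divisible by the appropriate power of the
conic. In its first degree it has the expected dimension, unless $s=4$ and
a parity condition holds, in which case the dimension drops by one.

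In Section~3 we filter by powers of the conic, as is done in~\cite{Ca}
and~\cite[Section~9]{KLL2}. This reduces the problem to the deepest step of
the filtration, which is either harmless, or made of concurrent lines, or a
multiple triangle. Sections~4 and~5 deal with the last two possibilities.
The parity phenomenon is explained in Section~6 by the Clebsch--Gordan rule,
and Section~7 assembles the proof and the resulting Hilbert functions.

In Section~8 we express the Hilbert functions of the K\"ahler differential
modules of any fat point scheme in $\bbP^n$ through Betti numbers of ideals
generated by powers of linear forms (Proposition~\ref{prop:betti}). Such
Betti numbers are known in two variables~\cite{GS}; see~\cite{Dan} for
recent work on $n+1$ general linear forms in $n$ variables. We obtain them
for any number of forms dual to points on a non-singular conic, and hence
for five general forms in three variables (Corollary~\ref{cor:betti}).

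We do not settle the question for an arbitrary support in $\bbP^2$. A full
answer would include the Hilbert functions of general fat points, which are
the subject of the open Segre--Harbourne--Gimigliano--Hirschowitz conjecture.
The last section shows that it would have to include more than Hilbert
functions of fat points, already for eight points
(Proposition~\ref{prop:eight}).

No computer calculations are used. Results of~\cite{KLL2} are quoted with
the numbering of its first arXiv version.

\section{Definitions and the Main Theorem}

Let $K$ be a field of characteristic zero. As our statements are unaffected
by field extensions, we take $K$ to be algebraically closed. We let
$S=K[X_0,X_1,X_2]$ and write $\partial_i=\partial/\partial X_i$ and
$a_+=\max\{a,0\}$.

Consider a fat point scheme $\bbW=m_1P_1+\cdots+m_sP_s$ with
$m_1\ge\cdots\ge m_s\ge1$. Its vanishing ideal is
$I_\bbW=\wp_1^{m_1}\cap\cdots\cap\wp_s^{m_s}$, the initial degree of this
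ideal is~$\alpha_\bbW$, and $R_\bbW=S/I_\bbW$ has Hilbert function
$\HF_\bbW$. We put
\[
\bbY=\textstyle\sum_i(m_i-1)P_i,\qquad \bbV=\sum_i(m_i+1)P_i.
\]
The following facts are \cite[Corollary~1.9]{KLL1} and
\cite[Corollary~2.3 and Proposition~2.4]{KLL2}.

\begin{prop}\label{prop:known}
We have $\Omega^3_{R_\bbW/K}\cong(S/\partial I_\bbW)(-3)$, and for $i\ge1$,
\begin{align*}
\HF_{\Omega^1_{R_\bbW/K}}(i)&=3\HF_\bbW(i-1)+\HF_\bbW(i)-\HF_\bbV(i),\\
\HF_{\Omega^2_{R_\bbW/K}}(i)&=\HF_{\Omega^1_{R_\bbW/K}}(i)
 +\HF_{\Omega^3_{R_\bbW/K}}(i)-\HF_\bbW(i).
\end{align*}
\end{prop}

For $t\ge1$, the space $(\partial I_\bbW)_{t-1}$ is the image of the
\textbf{divergence}
\[
\Div:\ (I_\bbW)_t^{\,3}\longrightarrow (I_\bbY)_{t-1},\qquad
(F_0,F_1,F_2)\longmapsto\partial_0F_0+\partial_1F_1+\partial_2F_2,
\]
where the exponent denotes a direct sum of three copies. Indeed, the image
contains $(I_\bbW)_{t-1}$ because $\sum_i\partial_i(X_iF)=(t+2)F$ for
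$F\in S_{t-1}$. By the product rule it then contains every $G\,\partial_iF$
of degree $t-1$ with $F\in I_\bbW$.

From here to the end of Section~7, the points $P_i$ lie on a non-singular
conic~$\cC$ with equation $C\in S_2$.

\begin{defn}\label{def:numbers}
Given $t\ge1$, let $b=t-m_1$ and
\[
N_k=2t-4k+1-\sum_{i=1}^s(m_i-k)_+\quad(k\ge0),\qquad
h=\sum_{k=0}^{b}(N_k)_+ .
\]
If $h>0$, let $\kappa$ and $\lambda$ be the least and the greatest
$k\in\{0,\dots,b\}$ with $N_k>0$, and let
\[
g=\sum_{k=\max\{\kappa,1\}}^{b+1}(N_k+2)_+,\qquad
c=3-\#\{i\mid m_i=t\}.
\]
We call the degree $t$ \textbf{critical} if $s=4$, $t>m_1$ and
$m_1+m_2+m_3+m_4=2t$. A critical degree is called \textbf{exceptional} if
\[
m_1+m_4<t\ \text{ and $m_4$ is odd},\qquad\text{or}\qquad
m_1+m_4>t\ \text{ and $t-m_1$ is even}.
\]
\end{defn}

We shall see in Lemma~\ref{lem:filt} that $h=\dim_K(I_\bbW)_t$, and that
$C^\kappa$ is the largest power of $C$ dividing all of $(I_\bbW)_t$.
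For $t<\alpha_\bbW$ we have $(\partial I_\bbW)_{t-1}=0$. The remaining
degrees are described as follows.

\begin{thm}\label{thm:main}
Let $\bbW$ be a fat point scheme supported on a non-singular conic
in~$\bbP^2$, and let $t\ge\alpha_\bbW$.
\begin{enumerate}
\item[(a)] We have
\[
\dim_K(\partial I_\bbW)_{t-1}=
\begin{cases}
g-1&\text{if $t$ is exceptional},\\
\min\{ch,\,g\}&\text{otherwise}.
\end{cases}
\]
\item[(b)] If $t>\alpha_\bbW$, then
$(\partial I_\bbW)_{t-1}=(I_\bbY\cap\langle C^{(\kappa-1)_+}\rangle)_{t-1}$,
and this space has dimension~$g$.
\end{enumerate}
\end{thm}

\section{The Filtration by Powers of the Conic}

We fix $t$ and set $\nu_k=\#\{i\mid m_i>k\}$. Then
\begin{equation}\label{eq:concave}
N_{k+1}-N_k=\nu_k-4 .
\end{equation}
Hence the sequence $(N_k)$ is concave. In particular, $N_k>0$ for
$\kappa\le k\le\lambda$. Let
\[
\cF^k=(I_\bbW\cap\langle C^k\rangle)_t,\qquad
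\cG^k=(I_\bbY\cap\langle C^k\rangle)_{t-1}.
\]
We identify $\cC$ with $\bbP^1$, so that a form of degree $d$ restricts to a
binary form of degree~$2d$. The next lemma is a version of the description
of $\HF_\bbW$ in~\cite{Ca}.

\begin{lem}\label{lem:filt}
Let $\pi_k$ be a binary form with divisor $\sum_i(m_i-k)_+P_i$.
\begin{enumerate}
\item[(a)] We have $\cF^{b+1}=0$. For $0\le k\le b$, the map
$F\mapsto(F/C^k)|_\cC/\pi_k$ identifies $\cF^k/\cF^{k+1}$ with the space of
binary forms of degree $N_k-1$.
\item[(b)] We have $\cG^{b+1}=0$. For $1\le k\le b+1$, the map
$F\mapsto(F/C^{k-1})|_\cC/\pi_k$ identifies $\cG^{k-1}/\cG^k$ with the space
of binary forms of degree $N_k+1$.
\end{enumerate}
Here $b\ge0$ is assumed. In particular, $\dim_K(I_\bbW)_t=h$ for all~$t$, and
if $h>0$ then $(I_\bbW)_t=\cF^\kappa$ and $\dim_K\cG^{(\kappa-1)_+}=g$.
\end{lem}

\begin{proof}
The space $C^{-k}\cF^k$ consists of the forms of degree $d=t-2k$ having
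multiplicity at least $(m_i-k)_+$ at each $P_i$. It is zero if $d<0$, and
also if $k>b$, since then $m_1-k>d$. The map in~(a) has kernel
$\cF^{k+1}$, so it remains to prove that it is onto when $k\le b$ and
$N_k>0$.

The multiples of $\pi_k$ of degree $2d$ are spanned by those whose further
zeros are simple and different from the $P_i$. Among the $2d$ zeros of such a
form, no point occurs more than $d$ times. List the zeros with equal points
next to each other, and join the $j$-th to the $(j+d)$-th by a line for
$j=1,\dots,d$. The product of these lines lies in $C^{-k}\cF^k$ and restricts
to the given form, up to a non-zero scalar. Part~(b) is the same statement
for $\bbY$ in degree $t-1$.
\end{proof}

From now on let $h>0$. We regard $\Div$ as a map from $(\cF^\kappa)^3$ to
$\cG^{(\kappa-1)_+}$, and the words injective and surjective refer to this
map. We put
\[
\cK^j=\Ker(\Div)\cap(\cF^j)^3,\qquad \tau=\dim_K\cG^\lambda,\qquad
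\rho_k=\begin{cases}2N_k-2&\text{if }k\ge1,\\ 3N_0&\text{if }k=0.\end{cases}
\]

\begin{lem}\label{lem:crit}
Let $\kappa\le j\le\lambda$.
\begin{enumerate}
\item[(a)] If the image of $\Div$ contains $\cG^\lambda$, then $\Div$ is
surjective.
\item[(b)] If $\dim_K\cK^j\le\rho_j+\cdots+\rho_\lambda-\tau$, then
$\Div$ is surjective.
\item[(c)] If $j\ge1$ and $N_j=1$, then $\cK^j=\cK^{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\max\{\kappa,1\}\le k\le\lambda$. Under the identifications of
Lemma~\ref{lem:filt}, the map
$(\cF^k/\cF^{k+1})^3\to\cG^{k-1}/\cG^k$ induced by $\Div$ is
$(f_i)\mapsto k\sum_if_i\cdot(\partial_iC)|_\cC$. The forms
$(\partial_iC)|_\cC$ are a basis of the binary quadrics. So this map is onto,
and its kernel has dimension $\rho_k$. This proves~(c) and shows that
\[
\Div\big((\cF^j)^3\big)+\cG^\lambda=\cG^{(j-1)_+},
\]
which gives~(a). Moreover,
$3\dim_K\cF^j-\dim_K\cG^{(j-1)_+}=\rho_j+\cdots+\rho_\lambda-\tau$.
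Under the hypothesis of~(b), the image of $(\cF^j)^3$ is therefore all of
$\cG^{(j-1)_+}$, and (a) applies.
\end{proof}

\begin{lem}\label{lem:cases}
Suppose that $\lambda<b$. Then $\Div$ is surjective, or we have
$\nu_\lambda=3$ and $N_\lambda=1$.
\end{lem}

\begin{proof}
We have $N_{\lambda+1}\le0$, and hence $\nu:=\nu_\lambda\le3$. If
$N_{\lambda+1}\le-2$, then $\cG^\lambda=0$ by concavity, and $\Div$ is
surjective. Otherwise \eqref{eq:concave} gives
$N_\lambda\in\{3-\nu,4-\nu\}$. For $\nu=3$ this means $N_\lambda=1$.

Let $d=t-2\lambda$. As $\lambda<b$, we have $m_i-\lambda\le d-1$ for
all~$i$. If $\nu\in\{1,2\}$, then $d\ge2$ and
$N_\lambda\ge2d+1-\nu(d-1)\ge5-\nu$, which is impossible. If $\nu=0$, then
$N_\lambda=2d+1$, so $d=1$. In this case $\cF^\lambda=C^\lambda S_1$ and
$\cG^\lambda=K\,C^\lambda$. Surjectivity follows from
$\sum_i\partial_i(X_iC^\lambda)=(2\lambda+3)C^\lambda$.
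\end{proof}

\section{The Case of Concurrent Lines}

In this section we assume $\lambda=b$. Then every element of $C^{-b}\cF^b$ is
a product of $d=t-2b=m_1-b\ge0$ lines through $P_1$. We set
\[
u=N_b,\qquad e=\#\{i\ge2\mid m_i>b\},\qquad \delta=e-u+1 .
\]
Choose coordinates with $C=X_0X_2-X_1^2$ and $P_1=(0:0:1)$. On the chart
$X_0=1$ we use the coordinates $x=X_1$ and $w=X_2-X_1^2$. For $i\ge2$ the
point $P_i$ is given by $(x,w)=(p_i,0)$, and we let
$\Pi_k=\prod_{i\ge2}(x-p_i)^{(m_i-k)_+}$. The polynomial $\Pi_b$ has degree
$d+1-u$ and $e$ distinct roots. The space $\cG^b$ consists of the $w^bf(x)$
with $\Pi_{b+1}\mid f$ and $\deg f\le d-1$. Hence
\begin{equation}\label{eq:tau}
\tau=u-1+e=2u-2+\delta .
\end{equation}
If $b\ge1$, then $\nu_{b-1}\ge e+1$, and \eqref{eq:concave} yields
\begin{equation}\label{eq:Nb}
N_{b-1}\le4-\delta .
\end{equation}

Write $(D,B,A)$ for the dehomogenization of a triple $(F_0,F_1,F_2)$ of forms
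of degree~$t$. With $E=A-2xB+x^2D$ and $G=B-xD$, Euler's relation and the
chain rule give
\begin{equation}\label{eq:div}
\Div(F_0,F_1,F_2)=\frac{\partial E}{\partial w}+\frac{\partial G}{\partial x}
+(t+1)D-w\frac{\partial D}{\partial w}.
\end{equation}
We shall use the following observation repeatedly.
\begin{equation}\label{eq:obs}
\parbox{0.8\textwidth}{If $\Pi_b$ divides both $f\in K[x]$ and $f'$, then $f$
is a multiple of a fixed polynomial of degree $\deg\Pi_b+e=d+\delta$.}
\end{equation}

\begin{prop}\label{prop:cone}
If $b=0$, then $\Div$ has rank $\min\{ch,g\}$.
\end{prop}

\begin{proof}
Here $h=u$ and $g=\tau$. The polynomials $A,B,D$ are multiples of $\Pi_0$ in
$K[x]$ of degree at most $d=t$, and the divergence is $G'+(t+1)D$, which does
not involve~$A$. A pair $(D,B)$ of divergence zero is determined by~$G$,
and $\deg G\le d+1$. By \eqref{eq:obs}, these pairs form a space of dimension
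at most $(2-\delta)_+$. In view of \eqref{eq:tau}, the rank is
$\min\{2u,\tau\}$. This is the claim if $c=2$. If $m_2=t$, then $N_0>0$ forces
$s=2$ and $c=u=\tau=1$, and the claim holds as well.
\end{proof}

\begin{prop}\label{prop:lines}
Let $\lambda=b\ge1$.
\begin{enumerate}
\item[(a)] If $\delta\le0$, then $\Div$ is surjective. If $\delta\ge0$, then
$\cK^b=0$.
\item[(b)] If $b\ge2$ and $N_{b-1}\ge2$, then $\Div$ is surjective.
\item[(c)] If $b=1$ and $N_0\ge1$, then $\Div$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
An element of $C^{1-b}\cF^{b-1}$ has degree $d+2$ and has degree at most one
in $X_2$. So the elements of $\cF^{b-1}$ are the polynomials
$w^{b-1}(f_0+wf_1)$ with $f_0,f_1\in K[x]$ and
\begin{equation}\label{eq:monoid}
\Pi_{b-1}\mid f_0,\qquad\Pi_b\mid f_1,\qquad\deg f_1\le d+1,\qquad
\deg(f_0-x^2f_1)\le d+2 .
\end{equation}
Here $\deg\Pi_{b-1}=d+4-N_{b-1}$, and $\cF^b$ is given by $f_0=0$. We expand
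$A,B,D,E,G$ in the same way. By \eqref{eq:div}, a triple lies in $\cK^{b-1}$
if and only if
\begin{align}
(b-1)E_0&=0,\label{eq:k0}\\
bE_1+G_0'+(d+b+2)D_0&=0,\label{eq:k1}\\
G_1'+(d+b+1)D_1&=0.\label{eq:k2}
\end{align}
By \eqref{eq:k2}, observation \eqref{eq:obs} applies to $G_1$, and $G_1=0$
implies $D_1=B_1=0$.

(a) For a triple in $\cK^b$ the polynomials $A_1,B_1,D_1$ have degree at
most~$d$, and $E_1=0$ by \eqref{eq:k1}. Thus
\[
A_1=2xG_1+x^2D_1=2xG_1-\frac{x^2G_1'}{d+b+1},
\]
and the triple is determined by $G_1$. As $\deg G_1\le d+1$, the leading
terms on the right do not cancel. Hence $\deg G_1\le d-1$, and
$\dim_K\cK^b\le(-\delta)_+$. Since $\rho_b-\tau=-\delta$, the claim follows
from Lemma~\ref{lem:crit}(b).

For (b) and (c), notice that adding to $\bbW$ a new point of $\cC$ with
multiplicity $b\le m_1$ shrinks $(I_\bbW)_t$ and lowers $N_{b-1}$ by one.
It changes none of $b,u,e,\cG^b$. By Lemma~\ref{lem:crit}(a) we may thus
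assume $N_{b-1}=2$ in~(b) and $N_0=1$ in~(c).

(b) Consider a triple in $\cK^{b-1}$, and let $a$ be the coefficient of
$x^{d+1}$ in $D_1$. The coefficient of $x^{d+1}$ in \eqref{eq:k2} is
$(b-1)a$. So $a=0$ and $\deg G_1\le d+1$.

Suppose that $G_1=0$. Then \eqref{eq:monoid} gives $B_0=\beta\,\Pi_{b-1}$ and
$D_0=\gamma\,\Pi_{b-1}$ with $\beta,\gamma\in K$. By \eqref{eq:k0} we have
$A_0=2xB_0-x^2D_0$, and $\deg A_0\le d+3$ forces $\gamma=0$. By
\eqref{eq:monoid} again, the coefficient of $x^{d+1}$ in $A_1$ is $2\beta$.
Now \eqref{eq:k1} reads $bA_1+\beta\,\Pi_{b-1}'=0$. Its coefficient of
$x^{d+1}$ is $(2b+d+2)\beta$, so $\beta=0$ and the triple is zero.
Using \eqref{eq:obs} and \eqref{eq:Nb}, we conclude that
$\dim_K\cK^{b-1}\le2-\delta=\rho_{b-1}+\rho_b-\tau$.

(c) Now $\deg\Pi_0=d+3$, so an element of $\cF^0$ with $f_1=0$ is zero. If a
triple in $\cK^0$ has $G_1=0$, then $B=D=0$. Then $A_1=0$ by \eqref{eq:k1},
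and so $A=0$. As $\deg G_1\le d+2$, we get
$\dim_K\cK^0\le3-\delta=\rho_0+\rho_1-\tau$. In both (b) and (c),
Lemma~\ref{lem:crit}(b) finishes the proof.
\end{proof}

\section{The Case of a Triangle}

In this section we assume $\lambda<b$, $\nu_\lambda=3$ and $N_\lambda=1$.
We take $P_1,P_2,P_3$ as coordinate points and put $Y_i=X_0X_1X_2/X_i$.
After rescaling the variables we have $C=Y_0+Y_1+Y_2$. The integers
\[
\varepsilon_i=t-\lambda-m_{i+1}\qquad(i=0,1,2)
\]
are positive, and their sum is $t-2\lambda$ because $N_\lambda=1$. Each
$m_{i+1}-\lambda$ is the sum of the two numbers $\varepsilon_j$ with
$j\ne i$, so it is at least two. Therefore $N_{\lambda+1}=0$,
$N_{\lambda+2}=-1$ and $\tau=3$.

Let $M=X_0^{\varepsilon_0}X_1^{\varepsilon_1}X_2^{\varepsilon_2}$. For the
scheme $\bbW'=m_1P_1+m_2P_2+m_3P_3$, the numbers $N_k$ equal $\lambda-k+1$
for $0\le k\le\lambda$. Comparing dimensions shows that the $k$-th step of
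its filtration is
\[
\cF'^{\,k}=M\,C^k\,K[Y_0,Y_1,Y_2]_{\lambda-k}\ \supseteq\ \cF^k .
\]
In particular $N_{\lambda-1}\le2$ and $N_{\lambda-2}\le3$, whenever these
are defined. With $a_i=\varepsilon_i+\lambda$, we have for
$f\in K[Y_0,Y_1,Y_2]_\lambda$
\begin{equation}\label{eq:L}
\partial_i(Mf)=\frac{M}{X_0X_1X_2}\,L_if,\qquad\text{where}\quad
L_i=a_iY_i-Y_i^2\frac{\partial}{\partial Y_i}.
\end{equation}

\begin{prop}\label{prop:triangle}
In the above setting the following statements hold.
\begin{enumerate}
\item[(a)] If $\lambda=0$, or if $\lambda=1$ and $N_0=2$, then $\Div$ is
surjective.
\item[(b)] If $\lambda\ge2$, then $\Div$ is injective on
$(\cF'^{\,\lambda-1})^3$.
\item[(c)] If $\lambda=2$, $N_1=2$ and $N_0\ge1$, then $\Div$ is surjective.
\item[(d)] If $\lambda\ge3$, $N_{\lambda-1}=2$ and $N_{\lambda-2}\ge2$, then
$\Div$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
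Throughout, $\{i,j,k\}=\{0,1,2\}$. Subscripts denote coefficients: for
example, $q_{iij}$ is the coefficient of $Y_i^2Y_j$ in $q$, and $f_{i;jk}$ is
that of $Y_jY_k$ in~$f_i$.

(a) Here $\cF^0=\cF'^{\,0}$. Each $L_i$ sends a monomial of degree $\lambda$
to a non-zero multiple of its product with $Y_i$. So the rank is $3$ for
$\lambda=0$ and $6$ for $\lambda=1$, and this equals~$g$.

For $1\le r\le\lambda$, formula \eqref{eq:L} shows that a triple
$(MC^rf_i)_i$ in $(\cF'^{\,r})^3$ has divergence zero if and only if there
is a form $q$ with
\begin{equation}\label{eq:q}
\sum_iY_i^2f_i=Cq\qquad\text{and}\qquad\sum_iL_if_i=rq .
\end{equation}

(b) Take $r=\lambda-1$, so that the $f_i$ are linear. The two equations give
$f_{i;i}=q_{ii}$ and $(a_i-1)f_{i;i}=(\lambda-1)q_{ii}$, whence $q_{ii}=0$.
They then give $f_{i;j}=q_{ij}$ and $(a_i+a_j)q_{ij}=(\lambda-1)q_{ij}$.
So all $f_i$ vanish.

(c) We have $g=10$, and \eqref{eq:L} identifies $\cG^0$ with
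$K[Y_0,Y_1,Y_2]_3$. Define a linear form $\varphi$ on this space by
\[
\varphi(Y_0Y_1Y_2)=1,\qquad
\varphi(Y_i^2Y_j)=-\frac{a_i}{a_i+a_j-1},\qquad \varphi(L_i(CY_i))=0.
\]
The last condition fixes $\varphi(Y_i^3)$, since $a_i\ne2$. The form
$\varphi$ also vanishes on
\[
L_i(CY_j)=(a_i-1)Y_i^2Y_j+a_iY_iY_j^2+a_iY_0Y_1Y_2 .
\]
As $\cF^1=\cF'^{\,1}$, part~(b) shows that the image of $(\cF^1)^3$ is the
hyperplane $\Ker(\varphi)$. Choose $Mf\in\cF^0\setminus\cF^1$. Modifying it
by an element of $\cF^1$, we may assume that
$f=c_0Y_1Y_2+c_1Y_0Y_2+c_2Y_0Y_1\ne0$. Then
\[
\frac{\varphi(L_if)}{a_i}
=c_i-\frac{a_i-1}{a_i+a_j-1}\,c_k-\frac{a_i-1}{a_i+a_k-1}\,c_j .
\]
The matrix of these three linear forms is rational and has ones on the
diagonal. In column $k$, the absolute values of the other entries add up to
$(a_i+a_j-2)/(a_i+a_j-1)<1$. So the matrix is invertible, and some $L_if$ lies
outside $\Ker(\varphi)$.

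(d) Take $r=\lambda-2$ in \eqref{eq:q}, so that the $f_i$ are quadrics. As
in~(b) we find $f_{i;ii}=q_{iii}=0$, and then $f_{i;ij}=q_{iij}$. The
coefficient of $Y_i^2Y_j$ in the second equation gives
$a_jf_{j;ii}=-(\varepsilon_i+1)q_{iij}$. The coefficient of $Y_i^2Y_j^2$ in
the first gives $f_{i;jj}+f_{j;ii}=q_{iij}+q_{ijj}$. Hence
\[
\Big(1+\frac{\varepsilon_i+1}{a_j}\Big)q_{iij}
+\Big(1+\frac{\varepsilon_j+1}{a_i}\Big)q_{ijj}=0 .
\]
If $q_{001}=q_{112}=q_{220}=0$, then all $q_{iij}$ vanish. In that case
$f_{i;jk}=q_{012}$ and $(a_0+a_1+a_2)q_{012}=(\lambda-2)q_{012}$, so all
$f_i$ vanish. Thus the kernel of $\Div$ on $(\cF'^{\,\lambda-2})^3$ has
dimension at most three.

The partial derivatives of $\Phi=X_0X_1X_2MC^{\lambda-1}$ lie in
$\cF'^{\,\lambda-2}$. They are linearly independent, as one sees on dividing
by $C^{\lambda-2}$ and restricting to~$\cC$. So this kernel consists exactly
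of the vector products $v\times\nabla\Phi$ with $v\in K^3$.

If $N_{\lambda-2}=3$, we obtain $\dim_K\cK^{\lambda-2}\le3$. If
$N_{\lambda-2}=2$, then $m_4=\lambda-1$. Since no $X_i$ vanishes at $P_4$,
the entries of $v\times\nabla\Phi$ vanish to order $\lambda-1$ at $P_4$ only
if $v\times\nabla C(P_4)=0$. Hence $\dim_K\cK^{\lambda-2}\le1$. In both cases
the bound equals $\rho_{\lambda-2}+\rho_{\lambda-1}+\rho_\lambda-\tau$, and
Lemma~\ref{lem:crit}(b) applies.
\end{proof}

\section{Four Points in the Critical Degree}

In a critical degree we have $N_0=\cdots=N_\lambda=1$, and the kernel of
$\Div$ can involve all steps of the filtration at once. We therefore use a
different tool. It is the action of $\mathfrak{sl}_2$ which is familiar from
the Lefschetz property of monomial complete intersections.

\begin{prop}\label{prop:four}
Let $t$ be critical. Then $\kappa=0$ and $g\le3h$. The cokernel of $\Div$ has
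dimension one if $t$ is exceptional, and it is zero otherwise.
\end{prop}

\begin{proof}
We have $N_0=1$, so $\kappa=0$. Let $b_i=t-m_i$. Then
$1\le b_1\le\cdots\le b_4$ and $\sum b_i=2t$. Choose vectors $v_i\in K^3$
representing the $P_i$ such that $\sum v_i=0$. The substitution
$F\mapsto F(y_1v_1+\cdots+y_4v_4)$ identifies $S$ with the kernel of
$e_1+\cdots+e_4$ on $K[y_1,\dots,y_4]$, where $e_i=\partial/\partial y_i$.
The spaces $(I_\bbW)_t$ and $(I_\bbY)_{t-1}$ are both cut out by the
conditions $\deg_{y_i}\le b_i$. The image of $\Div$ is
$\sum_ie_i(I_\bbW)_t$.

Let $V(p)$ be the irreducible $\mathfrak{sl}_2$-module of highest weight~$p$.
The polynomials in $y_i$ of degree at most $b_i$ form a copy of $V(b_i)$ for
the Lie algebra $\mathfrak g_i$ spanned by $e_i$, $b_i-2y_ie_i$ and
$b_iy_i-y_i^2e_i$. For the diagonal action on
$V(b_1)\otimes\cdots\otimes V(b_4)$, the space $(I_\bbW)_t$ consists of the
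invariants, and $(I_\bbY)_{t-1}$ consists of the highest weight vectors of
weight two. The Clebsch--Gordan rule gives
\[
V(b_1)\otimes V(b_2)=\bigoplus_{p\in\mathcal A}V(p),\qquad
V(b_3)\otimes V(b_4)=\bigoplus_{q\in\mathcal B}V(q),
\]
where $\mathcal A$ runs from $b_2-b_1$ to $b_1+b_2$ and $\mathcal B$ runs
from $b_4-b_3$ to $b_3+b_4$, in steps of two. Hence $(I_\bbW)_t$ has a basis
of vectors $\psi_p\in V(p)\otimes V(p)$ with
\[
p\in\mathcal A\cap\mathcal B=\{p_0,p_0+2,\dots,p_1\},\quad
p_0=\max\{b_2-b_1,\,b_4-b_3\},\quad p_1=b_1+b_2 .
\]
We have $p_1-p_0=2l$ with $l=\min\{t-m_1,m_4\}$, and $h=l+1$. Likewise
$(I_\bbY)_{t-1}$ has a basis of vectors $\chi_{p,q}\in V(p)\otimes V(q)$,
where $p\in\mathcal A$, $q\in\mathcal B$, $|p-q|\le2$ and $(p,q)\ne(0,0)$.

Each $\psi_p$ is a non-degenerate tensor. So $(e_1+e_2)\psi_p$ is a non-zero
multiple of $\chi_{p,p}$ if $p>0$, and it is zero if $p=0$. Also
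$(e_3+e_4)\psi_p=-(e_1+e_2)\psi_p$. The cokernel of $\Div$ is therefore
generated by the $\chi_{p,q}$ with $p\ne q$, subject to the relations
$e_1\psi_p$ and $e_3\psi_p$, taken modulo the vectors $\chi_{p,p}$.

Under the diagonal action, $\mathfrak g_1$ is a copy of $V(2)$. Hence it maps
the summand $V(p)$ of $V(b_1)\otimes V(b_2)$ into
$V(p-2)\oplus V(p)\oplus V(p+2)$. Suppose that $p+2\in\mathcal A$ and that
the component $V(p)\to V(p+2)$ of $e_1$ is zero. By equivariance the same
holds for all of $\mathfrak g_1$. Then $\bigoplus_{p'\le p}V(p')$ is a proper
submodule of the irreducible $(\mathfrak g_1\times\mathfrak g_2)$-module
$V(b_1)\otimes V(b_2)$, a contradiction. The same argument works for $p-2$
and for~$e_3$. Thus the relation $e_1\psi_p$ involves exactly those of
$\chi_{p-2,p},\chi_{p+2,p}$ which exist, and $e_3\psi_p$ involves exactly
those of $\chi_{p,p-2},\chi_{p,p+2}$ which exist.

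For $p_0\le p<p_1$, the generator $\chi_{p+2,p}$ occurs in $e_1\psi_p$ and
$e_3\psi_{p+2}$, and the generator $\chi_{p,p+2}$ occurs in $e_3\psi_p$ and
$e_1\psi_{p+2}$. So the relations split into the two chains
\[
e_1\psi_{p_0},\ e_3\psi_{p_0+2},\ e_1\psi_{p_0+4},\ \dots
\qquad\text{and}\qquad
e_3\psi_{p_0},\ e_1\psi_{p_0+2},\ e_3\psi_{p_0+4},\ \dots
\]
Each has $l+1$ members, linked by $l$ generators. There are at most two
further generators, and each occurs in a single relation:
\begin{itemize}
\item $\chi_{p_1,p_1+2}$ occurs in $e_3\psi_{p_1}$, and exists unless all
$b_i$ are equal;
\item $\chi_{p_0-2,p_0}$ occurs in $e_1\psi_{p_0}$, and exists if and only if
$b_4-b_3>b_2-b_1$, that is, $m_1+m_4<t$;
\item $\chi_{p_0,p_0-2}$ occurs in $e_3\psi_{p_0}$, and exists if and only if
$m_1+m_4>t$.
\end{itemize}
In particular, $g\le(l+1)+2l+2=3h$. The matrix of each chain is bidiagonal
with non-zero entries, so it has maximal rank. Hence the cokernel is zero
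unless two further generators exist and belong to the same chain, and then it
has dimension one. If $m_1+m_4<t$, this happens exactly when $l=m_4$ is odd.
If $m_1+m_4>t$, it happens exactly when $l=t-m_1$ is even.
\end{proof}

\section{The Hilbert Function of the K\"ahler Differential Algebra}

We can now put the cases together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $b=0$ and for critical degrees, part~(a) is given by
Propositions~\ref{prop:cone} and~\ref{prop:four}. So let $b\ge1$, whence
$c=3$, and let $t$ be non-critical. By \eqref{eq:concave}, the last condition
means that we do not have $N_0=N_1=1$. We claim:
\begin{equation}\label{eq:claim}
\parbox{0.8\textwidth}{If $\Div$ is not surjective, then it is injective,
and $N_k\le2$ for all $k<b$.}
\end{equation}
Suppose that $\Div$ is not surjective.

First let $\lambda=b$. Proposition~\ref{prop:lines} gives $\cK^b=0$ and
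$N_{b-1}\le1$, and also $N_0\le0$ if $b=1$. By concavity, $N_k\le1$ for all
$k<b$. If $\kappa=0$, then $b\ge2$ and $N_0=N_1=1$, which is excluded. So
$\kappa\ge1$, and Lemma~\ref{lem:crit}(c) yields $\cK^\kappa=\cK^b=0$.

Now let $\lambda<b$. By Lemma~\ref{lem:cases} we are in the setting of
Section~5, and $\lambda\ge1$ by Proposition~\ref{prop:triangle}(a). If
$N_{\lambda-1}\le1$, then $N_k\le1$ for all~$k$. As before $\kappa\ge1$, and
so $\cK^\kappa=\cK^{\lambda+1}=0$. If $N_{\lambda-1}=2$, then parts (a), (c)
and (d) of Proposition~\ref{prop:triangle} show that $\lambda\ge2$ and
$N_{\lambda-2}\le1$, and that $N_0\le0$ if $\lambda=2$. By concavity,
$N_k\le0$ for $k\le\lambda-3$. Hence $\kappa\ge1$, and
$\cK^\kappa=\cK^{\lambda-1}=0$ by Lemma~\ref{lem:crit}(c) and
Proposition~\ref{prop:triangle}(b). This proves \eqref{eq:claim}, and with it
part~(a).

Finally, let $t>\alpha_\bbW$. Passing from $t-1$ to $t$ raises $b$ by one and
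every $N_k$ by two. So Lemma~\ref{lem:filt}, applied in degree $t-1$, shows
that $N_k\ge3$ for some $k$ with $0\le k<b$. In particular $b\ge1$, and $t$ is
not critical, since in a critical degree all $N_k$ are at most one. By
\eqref{eq:claim} the map $\Div$ is surjective, which is part~(b).
\end{proof}

Proposition~\ref{prop:known} and Lemma~\ref{lem:filt} turn the theorem into
closed formulas.

\begin{cor}\label{cor:HF}
Let $\bbW$ be a fat point scheme on a non-singular conic in $\bbP^2$. For
$t\ge0$ we have
\[
\HF_\bbW(t)=\binom{t+2}{2}-\sum_{k=0}^{t-m_1}
\Big(2t-4k+1-\sum_{j=1}^s(m_j-k)_+\Big)_+,
\]
and $\HF_\bbV$ is given by the same formula with $m_j+1$ in place of $m_j$.
Let $r(t)$ be the number in Theorem~\ref{thm:main}(a) for $t\ge\alpha_\bbW$,
and let $r(t)=0$ otherwise. Then, for all $i\ge1$,
\begin{align*}
\HF_{\Omega^1_{R_\bbW/K}}(i)&=3\HF_\bbW(i-1)+\HF_\bbW(i)-\HF_\bbV(i),\\
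\HF_{\Omega^2_{R_\bbW/K}}(i)&=3\HF_\bbW(i-1)-\HF_\bbV(i)+\tbinom{i-1}{2}-r(i-2),\\
\HF_{\Omega^3_{R_\bbW/K}}(i)&=\tbinom{i-1}{2}-r(i-2).
\end{align*}
In particular, these functions do not depend on the position of the points on
the conic.
\end{cor}

\begin{exam}\label{ex:four}
For the scheme $\bbW=3P_1+3P_2+3P_3+P_4$ of Example~\ref{ex:intro} we have
$\HF_\bbW:\ 1\ 3\ 6\ 10\ 15\ 19\ 19\cdots$ and
$\HF_\bbV:\ 1\ 3\ 6\ 10\ 15\ 21\ 28\ 33\ 33\cdots$.
In degree $t=5$ we find $(N_0,\dots,N_3)=(1,1,0,-1)$, so $h=2$ and $g=6$.
This degree is exceptional, and $r(5)=5$. For $t\ge6$ we have $\kappa=0$ and
$(\partial I_\bbW)_{t-1}=(I_\bbY)_{t-1}$. Hence
\[
\begin{array}{ll}
\HF_{\Omega^1_{R_\bbW/K}}:&0\ \ 3\ \ 9\ \ 18\ \ 30\ \ 43\ \ 48\ \ 43\ \ 43\cdots\\
\HF_{\Omega^2_{R_\bbW/K}}:&0\ \ 0\ \ 3\ \ 9\ \ 18\ \ 30\ \ 39\ \ \mathbf{34}\ \ 33\ \ 33\cdots\\
\HF_{\Omega^3_{R_\bbW/K}}:&0\ \ 0\ \ 0\ \ 1\ \ 3\ \ 6\ \ 10\ \ \mathbf{10}\ \ 9\ \ 9\cdots
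\end{array}
\]
The exception raises the regularity indices of the last two modules from $7$
to~$8$.
\end{exam}

\section{Powers of Linear Forms and Conics in $\bbP^n$}

In this section $\bbW=\sum m_iP_i$ is a fat point scheme in $\bbP^n$ and
$S=K[X_0,\dots,X_n]$. Let $Q=K[\partial_0,\dots,\partial_n]$, and let
$\ell_i\in Q_1$ be the derivative in the direction of~$P_i$. For $t\ge m_1$
we put
\[
B^{(t)}=Q/\langle\ell_1^{\,t-m_1+1},\dots,\ell_s^{\,t-m_s+1}\rangle .
\]
The graded dual of $B^{(t)}$ is the $Q$-module $U\subseteq S$ of polynomials
killed by these powers, and $U_t=(I_\bbW)_t$. This is the duality of Emsalem
and Iarrobino~\cite{EI}. It extends to differential forms in the following
way.

\begin{prop}\label{prop:betti}
For $j\ge0$, let $r_j(t)=0$ if $t<m_1$, and otherwise let
\[
r_j(t)=\sum_{l\ge1}(-1)^{l-1}
\Big[\tbinom{n+1}{j+l}\dim_KB^{(t)}_{t-l}-\beta_{j+l,\,j+t}(B^{(t)})\Big],
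\]
where $\beta_{p,q}$ denotes the graded Betti numbers over $Q$. Then, for
$i\ge m\ge1$,
\[
\HF_{\Omega^m_{R_\bbW/K}}(i)=\tbinom{n+1}{m}\tbinom{n+i-m}{n}
-r_{m-1}(i-m+1)-r_m(i-m).
\]
\end{prop}

\begin{proof}
We have $\Omega^m_{R_\bbW/K}=\Omega^m_{S/K}/J^m$ with
$J^m=I_\bbW\Omega^m_{S/K}+d(I_\bbW\Omega^{m-1}_{S/K})$. The sum of the $J^m$
is stable under $d$ and under contraction $\gamma$ with the Euler field. As
$d\gamma+\gamma d$ is multiplication by the degree, the complex
$(J^\bullet,d)$ is exact. So
\[
\dim_KJ^m_i=\dim_Kd(I_\bbW\Omega^{m-1}_{S/K})_i+\dim_Kd(I_\bbW\Omega^m_{S/K})_i .
\]
It remains to see that $r_j(t)$ is the rank of the first map in the complex
\[
U_t\otimes\textstyle\bigwedge^jS_1\xrightarrow{\ d\ }
U_{t-1}\otimes\bigwedge^{j+1}S_1\xrightarrow{\ d\ }
U_{t-2}\otimes\bigwedge^{j+2}S_1\longrightarrow\cdots .
\]
This complex is dual to a part of the Koszul complex of $B^{(t)}$ in degree
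$j+t$. For $l\ge1$, its cohomology at $U_{t-l}\otimes\bigwedge^{j+l}S_1$ thus
has dimension $\beta_{j+l,j+t}(B^{(t)})$. Taking the alternating sum gives
the claim.
\end{proof}

\begin{cor}\label{cor:betti}
Let $\ell_1,\dots,\ell_s$ be linear forms in three variables which correspond
to distinct points $P_i$ of a non-singular conic, let $a_1,\dots,a_s\ge1$,
and let $B=Q/\langle\ell_1^{a_1},\dots,\ell_s^{a_s}\rangle$. For $t\ge1$ put
$\bbW(t)=\sum_i(t-a_i+1)_+P_i$. Then $\beta_{3,t+2}(B)=0$ if $\bbW(t)$ is
empty, and otherwise
\[
\beta_{3,t+2}(B)=\dim_KB_{t-1}-r(t),
\]
where $r(t)$ is the number of Corollary~\ref{cor:HF} for $\bbW(t)$. All graded
Betti numbers of $B$ are determined by $a_1,\dots,a_s$. This applies in
particular to at most five general linear forms.
\end{cor}

\begin{proof}
The number $\beta_{3,t+2}(B)$ is the dimension of the socle of $B$ in degree
$t-1$. This part of the socle is dual to $U_{t-1}/Q_1U_t$, where $U$ is the
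graded dual of~$B$. As $U_t=(I_{\bbW(t)})_t$, we have
$Q_1U_t=(\partial I_{\bbW(t)})_{t-1}$, and the formula follows.

Lemma~\ref{lem:filt} gives the Hilbert function of $B$, and also that of the
quotient $B'$ of $Q$ by the powers with $a_i<q$. We have
$\beta_{1,q}(B)=\dim_KB'_q-\dim_KB_q$. Finally, the numbers $\beta_{2,q}(B)$
are read off from
$\sum_{p,q}(-1)^p\beta_{p,q}(B)z^q=(1-z)^3\sum_q\dim_K(B_q)z^q$.
\end{proof}

\begin{cor}
Let $n\ge2$, and let $\bbW\subseteq\bbP^n$ be a fat point scheme supported on
a non-singular conic. For every $m$, the Hilbert function of
$\Omega^m_{R_\bbW/K}$ depends only on $n$ and the multiplicities. It is given
by Proposition~\ref{prop:betti} and Corollary~\ref{cor:betti}.
\end{cor}

\begin{proof}
The conic spans a plane, so $B^{(t)}$ is a polynomial ring in $n-2$ variables
over an algebra as in Corollary~\ref{cor:betti}. The Betti numbers are the
same, and the Hilbert series is divided by $(1-z)^{n-2}$.
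\end{proof}

\section{Eight Points on a Cubic}

By Proposition~\ref{prop:known}, the Hilbert functions of the fat point
schemes on a given support in $\bbP^2$ determine those of their modules of
1-forms. We close by showing that, away from conics, they do not determine
those of the higher forms.

\begin{prop}\label{prop:eight}
There are sets $\bbX=\{P_1,\dots,P_8\}$ and $\bbX'=\{P_1',\dots,P_8'\}$ in
$\bbP^2$ such that $\sum m_iP_i$ and $\sum m_iP_i'$ have the same Hilbert
function for all $m_1,\dots,m_8\ge0$, while
$\HF_{\Omega^3_{R_\bbX/K}}(5)>0$ and $\HF_{\Omega^3_{R_{\bbX'}/K}}(5)=0$.
\end{prop}

\begin{proof}
The cubics $F=X_1^3-X_0^2X_2$ and $G=X_2^3-X_0^2X_1-X_0^3$ meet transversally
in the nine points $(1:x:x^3)$ with $x^9-x-1=0$. This polynomial has the full
symmetric group as its Galois group over $\mathbb Q$ (see~\cite{Os}). So no
three of its roots add up to zero, as otherwise all triples would. Since the
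nine roots have sum zero, no six add up to zero either. Substituting
$(1,x,x^3)$ into a linear or quadratic form now shows that no three of the
points are collinear and no six lie on a conic.

Let $\bbX$ consist of eight of them. Then $(I_\bbX)_3$ is spanned by $F$
and~$G$, and by transversality no cubic through $\bbX$ is singular at a point
of~$\bbX$. So the blow-up of $\bbP^2$ at $\bbX$ is a del Pezzo surface of
degree one. The same is true for a general set $\bbX'$ of eight points. On
these surfaces the dimension of a complete linear system depends only on its
degree and multiplicities (see~\cite{Ha}). This gives the first assertion.

By Proposition~\ref{prop:known}, the value $\HF_{\Omega^3_{R_\bbX/K}}(5)$ is
the codimension in $S_2$ of the span of the six partial derivatives of $F$
and~$G$. It is positive because $\partial_2F=\partial_1G$. The cubics through
$\bbX'$ form a general pencil. Their partial derivatives span $S_2$, since
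this is an open condition which holds for the pencil spanned by $X_0X_1X_2$
and $X_0^3+X_1^3+X_2^3$.
\end{proof}

\begin{thebibliography}{KLL3}

\bibitem[Ca]{Ca}
M.~V. Catalisano, \emph{``Fat'' points on a conic},
Comm. Algebra \textbf{19} (1991), 2153--2168.

\bibitem[Dan]{Dan}
E. Dannetun, \emph{Betti numbers of ideals generated by $n+1$ powers of
general linear forms}, arXiv:2602.19978.

\bibitem[DK]{DK}
G. de Dominicis and M. Kreuzer, \emph{K\"ahler differentials for points in
$\bbP^n$}, J. Pure Appl. Algebra \textbf{141} (1999), 153--173.

\bibitem[EI]{EI}
J. Emsalem and A. Iarrobino, \emph{Inverse system of a symbolic power, I},
J. Algebra \textbf{174} (1995), 1080--1090.

\bibitem[GS]{GS}
A.~V. Geramita and H.~K. Schenck, \emph{Fat points, inverse systems, and
piecewise polynomial functions}, J. Algebra \textbf{204} (1998), 116--128.

\bibitem[Ha]{Ha}
B. Harbourne, \emph{Anticanonical rational surfaces},
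Trans. Amer. Math. Soc. \textbf{349} (1997), 1191--1208.

\bibitem[KLL1]{KLL1}
M. Kreuzer, T.~N.~K. Linh and L.~N. Long, \emph{K\"ahler differentials and
K\"ahler differents for fat point schemes},
J. Pure Appl. Algebra \textbf{219} (2015), 4479--4509.

\bibitem[KLL2]{KLL2}
M. Kreuzer, T.~N.~K. Linh and L.~N. Long, \emph{K\"ahler differential algebras
for 0-dimensional schemes}, arXiv:1704.02111.

\bibitem[KLL3]{KLL3}
M. Kreuzer, T.~N.~K. Linh and L.~N. Long, \emph{Hilbert polynomials of
K\"ahler differential modules for fat point schemes}, arXiv:2003.11390.

\bibitem[Os]{Os}
H. Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$},
J. Number Theory \textbf{25} (1987), 230--238.

\end{thebibliography}

\end{document}
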